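# Polydifferential Lie bialgebras: a short proof and a correction of Wolff's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolff's theorem asserts that the canonical map from the properad $\mathrm{Lieb}_{c,d}$ to its connected polydifferential version has the same deformation cohomology as the identity of $\mathrm{Lieb}_{c,d}$. We compare the two for all $c,d$ by an elementary extremal argument, without spectral sequences. For $c+d$ even, which includes ordinary Lie bialgebras, we obtain the theorem in a stronger form: the two sides have the same cocycles. For $c+d$ odd the statement is false, and there is exactly one extra class for each $k$-gon, $k\ge2$. We also show that the operator defined in Wolff's paper does not square to zero. Our proof never assumes that it does.

## 1. Introduction

We work over a field of characteristic zero. Let $\mathrm{Lieb}_{c,d}$ be the properad of Lie bialgebras with bracket of degree $1-c$ and cobracket of degree $1-d$. Using the polydifferential construction of Merkulov and Willwacher [MW1], Wolff [W] considers a map
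$$i:\mathrm{Lieb}_{c,d}\to\mathcal D_c(\mathrm{Lieb}_{c,d})$$
and its deformation complex $(\mathrm{Def}(i),\delta)$. This contains the deformation complex $\mathrm{Def}(\mathrm{id})$ of the identity of $\mathrm{Lieb}_{c,d}$.

**Previous work.** The main theorem of [W], Theorem 7.1, states that
$$H^\bullet(\mathrm{Def}(i))=H^\bullet(\mathrm{Def}(\mathrm{id})).\tag{W}$$
The right side had been identified with graph cohomology in [MW2, Wi2]. We do not use that identification.

The argument in [W] introduces a complex of "entangled graphs" and treats it with three successive filtrations (Theorem 6.5). It then uses three more filtrations to reach (W). Both stages need auxiliary complexes with ordered vertices or edges. I know of no other proof. Wolff's thesis [W′] is on the same subject, but I have not consulted its full text. All comparisons below are with [W].

**The meaning of (W).** With the definitions of [W], one has $\delta^2\ne0$. Section 6 gives an example with four white vertices. We therefore read cohomology as cocycles modulo those that are coboundaries:
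$$H^\bullet=\ker\delta/(\ker\delta\cap\operatorname{im}\delta).$$
This is the usual definition when $\delta^2=0$. In general it is the cohomology of the largest subcomplex, $\ker\delta^2$. It is also the cohomology of the largest quotient complex, $\operatorname{coker}\delta^2$, because $\delta\phi\in\operatorname{im}\delta^2$ if and only if $\phi\in\ker\delta+\operatorname{im}\delta$. So both canonical ways of obtaining a true complex give the same answer.

**Theorem.** *For all integers $c,d$ there is a decomposition into $\delta$-stable subspaces*
$$\mathrm{Def}(i)=\mathrm{Def}(\mathrm{id})\oplus P\oplus C$$
*such that $\delta P=0$ and $\delta$ is injective on $C$. Consequently*
$$H^\bullet(\mathrm{Def}(i))=H^\bullet(\mathrm{Def}(\mathrm{id}))\oplus P.$$

1. *If $c+d$ is even, then $P=0$. Thus (W) holds, and every cocycle of $\mathrm{Def}(i)$ already lies in $\mathrm{Def}(\mathrm{id})$.*
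2. *If $c+d$ is odd, then $P$ is a product of lines, one for each $k\ge2$, spanned by the polygons of Section 3. Thus (W) is false.*

We therefore prove (W) exactly when it is true, and determine the discrepancy otherwise.

**What is new.** The injectivity statement, its proof, and the two corrections are new. From [W] we keep two ideas: splitting off $\mathrm{Def}(\mathrm{id})$, and looking first at the terms with fewest internal edges. The other five filtrations and all the auxiliary complexes are replaced by choosing a shortest cycle and a longest chain (Section 4). The chains resemble the antennas of [Wi1, W], but no homology of chains is computed. We use the definitions of [W] and none of its results.

## 2. Graphs and the operator $\delta$

### The space

A *graph* consists of white *in-vertices*, white *out-vertices*, and *blocks*. A block stands for a connected composite of one or more generators of $\mathrm{Lieb}_{c,d}$, and is marked with its number of internal edges. Each block has at least one input leg and at least one output leg. Input legs end at in-vertices, and output legs end at out-vertices. We call "in" and "out" the two *sides*.

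A *leaf* is a white vertex with exactly one leg.

A *fork* is a block without internal edges, that is, a single bracket or cobracket. It has two *prongs* on one side and a *stem* on the other. Exchanging the prongs multiplies a bracket by $(-1)^c$ and a cobracket by $(-1)^d$.

For a graph $G$, let $V_G$ be the tensor product of the following factors:

- for each block, the corresponding homogeneous part of $\mathrm{Lieb}_{c,d}$;
- for each in-vertex, a line of degree $c$;
- for each out-vertex, a line of degree $d$.

We write elements of $V_G$ as words in blocks and vertices, subject to the Koszul sign rule. The standard definition of the deformation complex [MV], applied to the minimal resolution in [W, §2], gives
$$\mathrm{Def}(i)=\prod_G (V_G)_{\operatorname{Aut}G}\,[c+d].$$
The product runs over isomorphism classes of connected graphs with at least three white vertices.

### The operator

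The composition rule of [W, §5] is as follows. Erase an in-vertex of the first graph and an out-vertex of the second. Glue some loose legs of the first graph, possibly none, to loose legs of the second. Attach each remaining loose leg to a vertex of the other graph on the appropriate side. Sum over all choices.

The operator $\delta$ is the commutator, under this rule, with the sum of the two generators. Each term of $\delta\xi$ has a new fork $f$, of either kind, and a new white vertex $a$ carrying the first prong of $f$. Its word is $f\,a\,\xi$. There are two types of terms.

**(A)** *Coefficient $\frac12$.* The second prong ends at an old vertex $w$. The stem is either glued to a leg at $w$ or attached to a vertex $z$ on the other side. Any subset of the remaining old legs at $w$ is moved to $a$.

**(B)** *Coefficient $-1$.* The stem ends at an old vertex $z$. The second prong is either glued to a leg at $z$ or attached to an old vertex $w$ on the other side.

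These are the usual signs. Indeed, the commutator pairs an in-vertex $v$ with an out-vertex $x$ by $\{v,x\}=1$ and $\{x,v\}=-(-1)^{cd}$. A generator is the word $\frac12 f\,a\,b\,s$, where $a,b$ carry the prongs and $s$ carries the stem. Erasing $s$ gives (A), and erasing $a$ or $b$ gives (B). For the bracket a common factor $-(-1)^{cd}$ appears, which we absorb into the generator.

The description is symmetric under the *mirror* that exchanges the two sides and exchanges $c$ with $d$.

Write $\delta=\delta_0+\delta_1$, where $\delta_j$ creates $j$ internal edges. Thus $\delta_1$ consists of the terms with a gluing. In [W] these operators are called $\delta_{\rm Graph}$ and $\delta_{\rm Lieb}$.

In (A), complementary subsets give equal terms, since $f\,a\,w$ is symmetric under exchanging $a$ and $w$ together with the prongs. In $\delta_0$, the two terms (A) that move no legs or all legs cancel the term (B) with the same $w$ and $z$. Hence $\delta_0$ is the sum, with coefficient $1$, over all *splittings*:

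> Divide the legs at a white vertex into two nonempty parts, and put each part on its own vertex. Join these two vertices by the prongs of a new fork. Attach its stem to any vertex on the other side.

This agrees with the explicit differential in [W, §6, including Remark 6.4].

### Coefficients of $\delta_0$

Identify coinvariants with invariants by summing over automorphisms. An element $\phi\in\mathrm{Def}(i)$ is then a family of vectors $\phi(G)\in V_G$ compatible with isomorphisms. Put $\phi(G)=0$ if $G$ is disconnected or has fewer than three white vertices.

Call a fork $f$ of a graph $\Gamma$ *contractible* if its prongs end at distinct vertices and none of its three legs ends at a leaf. Let $\Gamma/f$ be obtained by deleting $f$ with its legs and merging the two prong vertices. Let $a_f$ be the vertex of the first prong. The merged vertex keeps the name of the other one.

**Lemma 1.** *For every connected graph $\Gamma$,*
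$$(\delta_0\phi)(\Gamma)=\sum_{f\ \mathrm{contractible}} f\,a_f\,\phi(\Gamma/f).\tag{1}$$
*Multiplication by $f\,a_f$ is an isomorphism $V_{\Gamma/f}\to V_\Gamma$.*

*Proof.* For $\xi\in V_G$, the value of $\delta_0\xi$ at $\Gamma$ is a sum over pairs consisting of a splitting $G'$ of $G$ and an isomorphism $G'\to\Gamma$. Take $f$ to be the image of the new fork. This gives a bijection with pairs consisting of a contractible fork $f$ of $\Gamma$ and an isomorphism $G\to\Gamma/f$, and (1) follows. The last assertion holds because $f$ and $a_f$ each span a line. ∎

## 3. Polygons

For $k\ge2$, the polygon $\Pi_k$ has out-vertices $x_j$, in-vertices $v_j$ and cobrackets $g_j$, indexed by $j\in\mathbb Z/k$. The fork $g_j$ has prongs at $x_j,x_{j+1}$ and stem at $v_j$. The space $V_{\Pi_k}$ is spanned by
$$y_1\cdots y_k,\qquad y_j=v_jg_jx_j,\qquad |y_j|=c+1.$$
We also write $\Pi_k$ for the class of this word. The mirror images, built from brackets, are also called polygons.

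**Lemma 2.**

(a) *If $c$ is odd, then $\Pi_k\neq0$ if and only if $d$ is even, and $\delta_0\Pi_k=0$.*

(b) *If $c$ is even and $\delta_0\phi=0$, then $\phi(\Pi_k)=0$.*

*Proof.* The automorphism group of $\Pi_k$ is dihedral. If $c$ is odd, the $y_j$ are even, so rotations act trivially. The reflection $x_j\mapsto x_{1-j}$ reverses all $k$ forks and sends the word to
$$(-1)^{dk}\prod_j v_jg_jx_{j+1}=(-1)^{dk+d(k-1)}\prod_jy_j=(-1)^d\prod_jy_j.$$
This proves the first assertion of (a).

Now let $c$ be arbitrary. Each splitting of $\Pi_k$ is a cycle of $k+1$ cobrackets in which two stems share an in-vertex $v$. Call it $\Gamma_r$ if $r$ forks lie between these two along one arc, where $0\le r\le k-1$. Only these two forks are contractible.

Orient the cycle and read it as $\zeta,Y,\zeta',Y'$. Here $\zeta,\zeta'$ are the odd words $f\,a_f$ of the two contractible forks. The words $Y,Y'$ are the products of the $y$'s along the two arcs, and $Y$ has $r$ factors. If $\phi(\Pi_k)=\lambda\,y_1\cdots y_k$, then (1) gives
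$$
\begin{aligned}
(\delta_0\phi)(\Gamma_r)&=\lambda\big(\zeta\,Y(v\zeta')Y'+\zeta'\,(v\zeta)YY'\big)\\
&=\lambda\big((-1)^{r(c+1)}-1\big)\,\zeta v\zeta'YY'.
\end{aligned}
$$
For $c$ odd this vanishes for every $r$, which finishes (a). For $c$ even, taking $r=1$ gives (b). ∎

We can now define the three summands.

- $L$ is the part of $\mathrm{Def}(i)$ supported on graphs whose white vertices are all leaves.
- $P$ is the part supported on the $\Pi_k$ if $c$ is odd and $d$ is even, and on their mirror images if $c$ is even and $d$ is odd. If $c+d$ is even, $P=0$.
- $C$ is the part supported on all remaining graphs.

## 4. The extremal argument

**Proposition 3.** *The operator $\delta_0$ is injective on $C$.*

*Proof.* Suppose that $0\ne\phi\in C$ and $\delta_0\phi=0$. Fix $N$ such that the set
$$S=\{G:\ G\text{ has }N\text{ white vertices and }\phi(G)\ne0\}$$
is nonempty. Every graph in $S$ has a white vertex that is not a leaf. By Lemma 2, its mirror, and the definition of $C$, no graph in $S$ is a polygon.

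A vanishing sum cannot have exactly one nonzero term. So (1) gives the following property, which is all we use from now on.

> $(*)$ If $\Gamma$ is a splitting of a graph in $S$, then $\Gamma$ has a contractible fork $e$, other than the new fork, with $\Gamma/e\in S$.

**Step 1: every graph in $S$ has a non-leaf on each side.**

By mirror symmetry it suffices to rule out a graph $G\in S$ whose in-vertices are all leaves. Such a graph has a non-leaf out-vertex. Split any such vertex in any way, and attach the new stem to an in-vertex $z$ of any chosen block $e$.

In the resulting graph $\Gamma$, the only non-leaf in-vertex is $z$. Hence no bracket is contractible, and $e$ is the only old block that can be contractible. By $(*)$, *for every such choice, $e$ is a cobracket, it is contractible in $\Gamma$, and $\Gamma/e\in S$.*

It follows that all blocks of $G$ are cobrackets and that no prong ends at a leaf. View them as the edges of a connected multigraph on the out-vertices. All valences are at least two, so there is a cycle, possibly a loop or a double edge. Among all such $G\in S$, choose one with a shortest possible cycle.

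Since $G$ is not a polygon, some vertex on this cycle has a further leg. Split that vertex, separating its two legs on the cycle from the rest, and choose $e$ on the cycle. The cycle survives in $\Gamma$. Since $e$ is contractible, it is not a loop. Then $\Gamma/e\in S$ has only leaves as in-vertices and has a shorter cycle, a contradiction.

**Step 2: a longest chain.**

A *chain* in a graph is a sequence of distinct forks $f_1,\dots,f_k$, with $k\ge0$, such that:

1. for $1\le j<k$, the stem of $f_j$ and a prong of $f_{j+1}$ are the only two legs at some white vertex, called a *joint*;
2. if $k\geq1$, the stem of $f_k$ does not end at a leaf;
3. on each side there is a vertex that is neither a leaf nor a joint.

By Step 1, the empty sequence is a chain in every graph of $S$. Choose $G\in S$ and a chain in it, maximizing first the number of leaves of $G$ and then $k$. Both numbers are at most $N+1$.

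Let $\ell$ be the stem of $f_k$, or any leg at a non-leaf if $k=0$. Its vertex is neither a leaf nor a joint. Split this vertex into $a$, which receives $\ell$, and $b$, which receives the other legs. Attach the stem of the new fork $f_{k+1}$ to a vertex $z$ on the other side that is neither a leaf nor a joint.

The resulting graph $\Gamma$ has the same leaves as $G$. The sequence $f_1,\dots,f_{k+1}$ is a chain in $\Gamma$: the vertex $a$ is the new joint if $k\geq1$, and $b,z$ satisfy condition 3.

By $(*)$, there is a contractible fork $e\ne f_{k+1}$ with $\Gamma/e\in S$. No leg of $e$ ends at a leaf, so every leaf of $\Gamma$ remains a leaf in $\Gamma/e$. By maximality, *contracting $e$ creates no new leaf.*

Therefore $e$ is none of $f_1,\dots,f_k$, since deleting the stem of one of these would turn a joint into a leaf. So $e$ lies outside the chain and touches no joint. The joints survive unchanged in $\Gamma/e$, and the images of $b$ and $z$ are neither leaves nor joints.

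Thus $\Gamma/e\in S$ has as many leaves as $G$ and contains the chain $f_1,\dots,f_{k+1}$. This contradicts the maximality of $k$. ∎

## 5. Proof of the theorem

**The summand $L$.** A connected graph whose white vertices are all leaves has a single block and admits no splitting. On such graphs, $\delta=\delta_1$ glues a generator to one leg in all possible ways. This is the differential of $\mathrm{Def}(\mathrm{id})$, so $L=\mathrm{Def}(\mathrm{id})$ as complexes.

**The summand $C$.** The number of legs minus the number of white vertices is nonnegative, and vanishes exactly for the graphs of $L$. It is preserved by $\delta_1$ and raised by $\delta_0$. Moreover, no term of $\delta$ is a polygon: terms of $\delta_1$ have an internal edge, and terms of $\delta_0$ have non-leaves on both sides. Hence $\delta C\subset C$.

Let $0\ne\phi\in C$, and let $\phi_r$ be its nonzero component with the fewest internal edges, say $r$. The component of $\delta\phi$ with $r$ internal edges is $\delta_0\phi_r$. This is nonzero by Proposition 3, so $\delta$ is injective on $C$.

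**This proves the theorem, and hence (W), for $c+d$ even.**

**The summand $P$.** For $c+d$ odd it remains to show that $\delta P=0$. By mirror symmetry and Lemma 2(a), it suffices to prove that $\delta_1\Pi_k=0$ when $d$ is even. In this case cobrackets are odd and symmetric, and out-vertices are even.

Fix a fork $g$ of $\Pi_k$, with prongs at $x,x'$ and stem at $v$. Write $\Pi_k=g\,v\,R$. We show that the terms in which the new fork $f$ is glued to $g$ sum to zero.

*Suppose $f$ is a cobracket.* Let $T(p,q;r)$ be the composite of two cobrackets in which the second one applied has outputs $p,q$, and the remaining output is $r$. In its word, the second one applied is written first.

The two equal terms (A) at $x$ add up to $T(a,x;x')\,avR$. Those at $x'$ add up to $T(x',a;x)\,avR$. The term (B) at $v$ is
$$-fg\,avR=gf\,avR=T(x,x';a)\,avR.$$
The total vanishes by the co-Jacobi identity.

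*Suppose $f$ is a bracket.* All terms have the word $f\,a\,g\,v\,R$. Write $\Delta$ for $g$, name the two inputs of the new block by their vertices $a,v$, and denote the adjoint action on two outputs by a dot.

The term (A) at $v$ has block $\frac12\Delta[a,v]$. The terms (B) at $x$ and $x'$ together have block $-a\cdot\Delta v$. Both $a$ and $v$ are leaves of degree $c$, so in coinvariants the total equals
$$\tfrac12\big(\Delta[a,v]-a\cdot\Delta v-(-1)^c\,v\cdot\Delta a\big).$$
This is the compatibility relation of $\mathrm{Lieb}_{c,d}$, so it vanishes.

Thus $\delta P=0$. Each polygon in $P$ is nonzero by Lemma 2(a) or its mirror, which completes the proof. ∎

## 6. The corrections to [W]

Nothing in this section is needed for the proof.

### The operator does not square to zero

This already follows from injectivity on $C$. Here is a direct check that involves no signs.

Let $G$ have in-vertices $p,q$ and out-vertices $x,y$. It has a cobracket with stem at $p$ and prongs at $x,y$, and a bracket with prongs at $p,q$ and stem at $y$. This is the first graph drawn in [W, §5]. It has no nontrivial automorphism, so there is a $\phi$ with $\phi(G)\ne0$.

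Split $p$ by a bracket $f$ with stem at $y$. Then split $y$ by a cobracket $f'$, separating the stem of $f$ from the other two legs. Attach the stem of $f'$ to one of the halves of $p$, and call the result $\Gamma$.

The two original forks have prongs at the leaves $x$ and $q$, so they are never contractible. In $\Gamma/f$, the fork $f'$ has a prong at a leaf. Hence the only way to contract twice is to contract $f'$ and then $f$. Since $\Gamma$ has no internal edges, (1) gives
$$(\delta^2\phi)(\Gamma)=(\delta_0^2\phi)(\Gamma)=f'a_{f'}\,f\,a_f\,\phi(G)\ne0.$$

The cause is that the composition rule of [W, §5] is not associative. Compose brackets $\mu_1,\mu_2$ with the two outputs of a cobracket. If $\mu_1$ is composed first, the loose prong of $\mu_2$ can land on the free in-vertex of $\mu_1$. If $\mu_1$ is composed last, that vertex is a leaf in every term.

Composing actual polydifferential operators does not remove the problem, because $i$ then fails to be a morphism. Take the Lie bialgebra with basis $s,t$ and
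$$[s,t]=t,\qquad \Delta s=0,\qquad \Delta t=s\otimes t-t\otimes s.$$
The induced Poisson bracket and co-Poisson cobracket on its symmetric algebra satisfy
$$\Delta\{s^2,t\}-s^2\cdot\Delta t+t\cdot\Delta(s^2)=2(s^2\otimes t-t\otimes s^2)\neq0.$$

Our theorem concerns the operator that [W] actually defines, and the two complexes canonically attached to it. We do not propose a replacement for $\mathcal D_c(\mathrm{Lieb}_{c,d})$.

### The missing classes

The last step of the proof of [W, Theorem 6.5] grows an antenna at a chosen hair, which in our terms is a stem. This is impossible when that stem is alone at its vertex, as every stem of a polygon is.

Lemma 2 and Proposition 3, restricted to graphs without internal edges, give the correct statement. The cocycles among entangled graphs are the combinations of the two generators and the elements of $P$.

### Other conventions

The proof works unchanged with direct sums in place of products.

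One may also extend deformation complexes by arity $(1,1)$, that is, admit graphs with two white vertices. The only change is that $1$-gons appear. The graph $\Pi_1$ is nonzero exactly when $d$ is even. It is then a cocycle, by the computation in Lemma 2 with $r=0$ and the computation in Section 5 with $x=x'$. So each odd generator adds its $1$-gon to $P$. For ordinary Lie bialgebras, $c=d=1$, statement (W) holds under either convention.
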